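\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Fl}{SL_n/B^-}
\newcommand{\dyn}{[n-1]}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Nonnegative Peterson variety and tau functions]
{Totally nonnegative part of the Peterson variety and tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rietsch conjectured that the totally nonnegative part $Y_{\ge0}$ of the Peterson variety in Lie type A is homeomorphic to a cube, with its cells corresponding to the open faces. Abe and Zeng proved this by combining toric geometry with Rietsch's parametrization of totally nonnegative Toeplitz matrices. We give a short proof which needs neither. The homeomorphism is given by explicit ratios of minors, and its injectivity follows from the convexity of one function of one real variable. The same argument proves the theorem of Abe and Zeng identifying $Y_{\ge0}$ with the nonnegative part of a toric orbifold.
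\end{abstract}

\maketitle

\section{Introduction}

Total positivity began as the study of real matrices with positive minors. Lusztig (\cite{lu94}) carried it over to reductive groups and their flag varieties, so that every subvariety of a flag variety has a totally nonnegative part, and one can ask for its topology.

The subvariety considered here is the Peterson variety, whose strata realize the quantum cohomology rings of partial flag varieties (\cite{ko96,ri03}). In Lie type A, it is
\[
Y\coloneqq\{gB^-\in SL_n(\C)/B^-\mid (g^{-1}fg)_{i,j}=0\ \text{for } j>i+1\},
\]
where $B^-$ is the lower triangular Borel subgroup, and $f$ is the matrix with $1$'s just below the diagonal and $0$'s elsewhere. Rietsch (\cite{ri03,ri06}) showed that the open Richardson varieties cut its totally nonnegative part $Y_{\ge0}$ into cells, and she proposed the following (\cite[Conjecture~10.3]{ri06}).

\medskip
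\noindent\textbf{Rietsch's conjecture.}
There is a homeomorphism from $Y_{\ge0}$ to $[0,1]^{n-1}$ which takes the cells to the open faces.
\medskip

Abe and Zeng proved the conjecture in \cite{az}. Their main theorem says that a morphism $\Psi$ from $Y$ to a toric orbifold $X(\Sigma)$ restricts to a cell-preserving homeomorphism $Y_{\ge0}\to X(\Sigma)_{\ge0}$. They then pass to a polytope by the moment map, and show that the polytope is a combinatorial cube. To prove that $Y_{\ge0}\to X(\Sigma)_{\ge0}$ is bijective, they describe each cell by block matrices and apply to each block Rietsch's theorem that totally nonnegative unipotent Toeplitz matrices are parametrized by their corner minors. That theorem was obtained from positivity in quantum cohomology (\cite{ri03}), and later from $k$-Schur functions (\cite{lt}). A related parametrization by quantum parameters was derived from a mirror construction in \cite{ri06}. Abe, Gui and Zeng (\cite{agz}) extended the toric proof to all Lie types, using the parametrization theorem of Lam and Rietsch (\cite{lr}).

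In this paper, we give a direct proof in type A. Writing $\Delta_i(g)$ for the lower right minor of $g$ of size $n-i$, we show that
\begin{equation}\label{eq:Phi}
\Phi\colon Y_{\ge0}\to[0,1]^{n-1}\quad;\quad
gB^-\mapsto\left(\frac{\Delta_i(g)}{\Delta_i(\exp(f)g)}\right)_{1\le i\le n-1}
\end{equation}
is a homeomorphism of the required kind (Theorem~\ref{thm:cube}). The argument runs as follows. The polynomials $\tau_i(t)=\Delta_i(\exp(tf)g)$ solve the Toda equations and determine the point $gB^-\in Y$. On $Y_{\ge0}$, they can be scaled to have nonnegative coefficients. For two points of the same cell, the Toda equations imply that the squared distance between the two curves $(\log\tau_i(t))_i$ is convex in $t$. This gives injectivity, on all cells by the same computation, and invariance of domain then gives surjectivity. We prove the theorem of Abe and Zeng on $\Psi$ in the same way (Theorem~\ref{thm:toric}). No parametrization theorem, block decomposition, fan or moment map is involved. From total positivity, we quote only the classical facts \eqref{eq:TP} on unipotent matrices.

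Several ingredients are known. Solving the Toda equations by Gauss factorization goes back to Kostant (\cite{ko79}); see \cite{fh} for the relation between tau functions and Bruhat cells, and \cite{ck,ko96} for the nilpotent case. Thus Section~3 contains nothing new, although we include the proofs. Positive expansions of tau functions and Wronskians on the nonnegative flag variety appear in \cite{ka,kw}, and Rietsch used the flow $\exp(tf)$ to show that $Y_{\ge0}$ is contractible (\cite{ri06}). Convexity of the squared distance between two solutions is a classical device for boundary value problems (cf.\ \cite[Chapter~XII]{ha}). The reduction of surjectivity to the largest cell is also used in \cite{az}. What we believe to be new is the formula \eqref{eq:Phi} and the use of this convexity on $Y_{\ge0}$ (Proposition~\ref{prop:unique}).

Section~2 sets up the notation, and Section~3 treats the tau functions. In Section~4, we prove the uniqueness statement and a criterion for a map on $Y_{\ge0}$ to be a homeomorphism. We apply them to $\Psi$ in Section~5 and to $\Phi$ in Section~6. The last two sections are independent of each other.

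\section{Notations}

Fix $n\ge2$, and write $SL_n=SL_n(\C)$ and $[k]=\{1,\dots,k\}$. Let $B^+$ and $B^-$ be the upper and lower triangular subgroups of $SL_n$, with unipotent radicals $U^+$ and $U^-$, and let $T=B^+\cap B^-$. For $b\in B^-$ and $i\in\dyn$, put
\[
\varpi_i(b)=b_{1,1}\cdots b_{i,i},\qquad \alpha_i(b)=b_{i,i}/b_{i+1,i+1}.
\]
For $w\in\mathfrak S_n$, let $\dot w\in SL_n$ be a signed permutation matrix representing $w$. For $J\subseteq\dyn$, let $w_J$ be the longest element of the subgroup generated by the transpositions $(i,i+1)$ with $i\in J$, and put $w_0=w_{\dyn}$. Recall that the matrices commuting with $f$ are the polynomials in $f$.

Let $C$ be the Cartan matrix: for $x\in\R^{n-1}$, we have $(Cx)_i=2x_i-x_{i-1}-x_{i+1}$, where $x_0=x_n=0$. We give $\R^{n-1}$ the positive definite inner product
\[
\langle x,y\rangle\coloneqq\sum_{i=1}^{n-1}x_i(Cy)_i=\sum_{i=1}^{n}(x_i-x_{i-1})(y_i-y_{i-1}),
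\]
and we write $\|x\|^2=\langle x,x\rangle$.

\section{Tau functions on the Peterson variety}

\subsection{Tau functions and Bruhat cells}
For $w\in\mathfrak S_n$, consider the Bruhat cells
\[
X_w^\circ=B^-\dot wB^-/B^-,\qquad \Omega_w^\circ=B^+\dot wB^-/B^-.
\]
For $K,J\subseteq\dyn$, put $Y_{K,J}\coloneqq Y\cap\Omega_{w_K}^\circ\cap X_{w_J}^\circ$.

It is well known that these sets partition $Y$ (e.g.\ \cite[Lemma~3.5]{ahkz}). Indeed, the matrices $\diag(z^{n-1},z^{n-3},\dots,z^{1-n})$ rescale $f$ under conjugation and hence preserve $Y$, and the orbit of any point of $X_w^\circ$ or $\Omega_w^\circ$ has $\dot wB^-$ in its closure. So if either cell meets $Y$, then $\dot wB^-\in Y$. This says that $w^{-1}(k)\le w^{-1}(k+1)+1$ for all $k\in\dyn$, which holds only for the permutations $w_J$.

Fix $i\in\dyn$, and put $I_i=\{i+1,\dots,n\}$. Let $\{\bm e_I\}$ be the standard basis of $\bigwedge^{n-i}\C^n$, indexed by the subsets $I\subseteq[n]$ of size $n-i$. For $g\in SL_n$, we have $g\bm e_{I_i}=\sum_IP_I(g)\bm e_I$, where $P_I(g)$ is the minor with rows $I$ and columns $I_i$. In particular, $\Delta_i=P_{I_i}$. Set
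\[
\delta(I)=\sum_{j\in I_i}j-\sum_{j\in I}j,
\]
which is positive unless $I=I_i$. Acting as a derivation, $f$ sends $\bm e_I$ to the sum of the $\bm e_{I'}$, where $I'$ is obtained by replacing one $j\in I$ with $j+1\in[n]-I$. Such a move lowers $\delta$ by $1$, and at least one move is possible unless $I=I_i$. Therefore, there are constants $c_I>0$ such that
\begin{equation}\label{eq:expansion}
\Delta_i(\exp(tf)g)=\sum_Ic_I\,P_I(g)\,t^{\delta(I)}\qquad(g\in SL_n).
\end{equation}

\begin{lemma}\label{lem:degree}
Let $gB^-\in Y_{K,J}$. Then the polynomial \eqref{eq:expansion} is nonzero. Its degree $d_i$ depends only on $i$ and $J$, and its order of vanishing $m_i$ at $t=0$ depends only on $i$ and $K$. Moreover,
\[
d_i>0\iff i\in J,\qquad m_i>0\iff i\in K.
\]
\end{lemma}

\begin{proof}
The group $B^-$ preserves the line $\C\bm e_{I_i}$. Since $g\in B^-\dot w_JB^-$, the vector $g\bm e_{I_i}$ is therefore a nonzero multiple of $\bm e_{w_J(I_i)}$ plus terms with strictly smaller $\delta$. Since $g\in B^+\dot w_KB^-$, it is also a nonzero multiple of $\bm e_{w_K(I_i)}$ plus terms with strictly larger $\delta$. Thus $d_i=\delta(w_J(I_i))$ and $m_i=\delta(w_K(I_i))$. Finally, $w_J(I_i)\ne I_i$ exactly when $i\in J$, and likewise for $K$.
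\end{proof}

Since $m_i\le d_i$, the set $Y_{K,J}$ is empty unless $K\subseteq J$.

For $gB^-\in Y$, put $q_i(g)\coloneqq-(g^{-1}fg)_{i,i+1}$. As $g^{-1}fg$ vanishes above the superdiagonal, we have
\begin{equation}\label{eq:equiv}
\Delta_i(gb)=\varpi_i(b)^{-1}\Delta_i(g),\qquad q_i(gb)=\alpha_i(b)^{-1}q_i(g)\qquad(b\in B^-).
\end{equation}
The first identity holds for every $g\in SL_n$. Hence a change of the representative $g$ multiplies the $n-1$ polynomials \eqref{eq:expansion} by nonzero constants, which can be chosen freely.

\begin{definition}
A representative $g$ of $p\in Y$ is \emph{normalized} if the polynomials
\[
\tau_i(t)\coloneqq\Delta_i(\exp(tf)g)\qquad(i\in\dyn)
\]
are all monic. These monic polynomials depend only on $p$, and we call them the \emph{tau functions} of $p$. We also put $\tau_0=\tau_n=1$.
\end{definition}

\subsection{The Toda equations}

\begin{proposition}\label{prop:toda}
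Let $g$ be a normalized representative of $p\in Y$. Then $q_i(g)=d_i$ and
\begin{equation}\label{eq:toda}
-\left(\frac{\tau_i'}{\tau_i}\right)'=d_i\,\frac{\tau_{i-1}\tau_{i+1}}{\tau_i^2}\qquad(i\in\dyn).
\end{equation}
Moreover, $p$ is determined by its tau functions.
\end{proposition}

\begin{proof}
Away from the zeros of the $\tau_i$, there is a Gauss factorization
\[
\exp(tf)g=ub\qquad(u\in U^+,\ b\in B^-),
\]
where $u$ and $b$ are rational in $t$ and $b_{i,i}=\tau_{i-1}/\tau_i$. Put $L=u^{-1}fu$, so that $L-f$ is upper triangular. Since $\exp(tf)$ commutes with $f$, we have $L=b(g^{-1}fg)b^{-1}$. Hence $L$ is tridiagonal, and
\begin{equation}\label{eq:L1}
L_{i,i+1}=-q_i(g)\,\tau_{i-1}\tau_{i+1}/\tau_i^2 .
\end{equation}
Differentiating the factorization gives $L=u^{-1}u'+b'b^{-1}$, and so
\begin{equation}\label{eq:L2}
L_{i,i}=\tau_{i-1}'/\tau_{i-1}-\tau_i'/\tau_i,\qquad L_{i,i+1}=u_{i,i+1}'.
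\end{equation}
The $(i,i)$ entry of $fu=uL$ reads $u_{i-1,i}=L_{i,i}+u_{i,i+1}$, where $u_{0,1}=0$. Thus $u_{i,i+1}=\tau_i'/\tau_i$ by induction on $i$. Comparing the two expressions for $L_{i,i+1}$, we obtain
\[
(\tau_i')^2-\tau_i\tau_i''=q_i(g)\,\tau_{i-1}\tau_{i+1}.
\]
The left hand side is zero if $d_i=0$, and has leading coefficient $d_i^2-d_i(d_i-1)=d_i$ otherwise. This proves $q_i(g)=d_i$ and \eqref{eq:toda}.

For the last claim, fix $t$ away from the zeros of the $\tau_i$. The tau functions determine $L$ by \eqref{eq:L1} and \eqref{eq:L2}. In turn, $L=u^{-1}fu$ determines $u$, because the identity is the only element of $U^+$ which commutes with $f$. Finally, $p=\exp(-tf)uB^-$.
\end{proof}

\begin{example}\label{ex:n=3}
Let $n=3$ and $p=(1+af+bf^2)\dot w_0B^-$ with $a,b\in\C$. Then
\[
\tau_1=t^2+2at+2(a^2-b),\qquad \tau_2=t^2+2at+2b,
\]
and \eqref{eq:toda} says that $(\tau_1')^2-\tau_1\tau_1''=2\tau_2$ and $(\tau_2')^2-\tau_2\tau_2''=2\tau_1$.
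\end{example}

\section{Totally nonnegative part of $Y$}

\subsection{Definition of $Y_{\ge0}$}
Let $U^+_{\ge0}$ be the set of real matrices in $U^+$ all of whose minors are nonnegative. Let $U^+_{>0}$ be the subset on which every minor that is not identically zero on $U^+$ is positive; it is open in $U^+(\R)$. These sets agree with Lusztig's, and it is classical that
\begin{equation}\label{eq:TP}
\overline{U^+_{>0}}=U^+_{\ge0},\qquad U^+_{>0}=U^+_{\ge0}\cap B^-\dot w_0B^-
\end{equation}
(see \cite[Sections~2 and~4]{lu94}, and \cite{bfz} for the description by minors). By definition, $(\Fl)_{\ge0}$ is the closure of $U^+_{>0}B^-/B^-$ in the classical topology. Following \cite{ri06}, we set
\[
Y_{\ge0}\coloneqq Y\cap(\Fl)_{\ge0},\qquad Y_{K,J;>0}\coloneqq Y_{K,J}\cap Y_{\ge0}.
\]
Then $Y_{\ge0}$ is compact, and it is the disjoint union of the $Y_{K,J;>0}$ for $K\subseteq J\subseteq\dyn$.

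\begin{lemma}\label{lem:nonneg}
The tau functions of a point of $Y_{\ge0}$ have nonnegative real coefficients. In particular, they are positive for $t>0$.
\end{lemma}

\begin{proof}
For each $i$, the flags $gB^-$ for which $(P_I(g))_I$ is proportional to a nonnegative vector form a closed set containing $U^+_{>0}B^-/B^-$. So on $Y_{\ge0}$, the polynomial \eqref{eq:expansion} is proportional to one with nonnegative coefficients. As $\tau_i$ is monic, the claim follows.
\end{proof}

\subsection{Uniqueness by convexity}
The next proposition is the main step. Its first case will be used for $\Psi$, and its second case for $\Phi$.

\begin{proposition}\label{prop:unique}
Let $p,\tilde p\in Y_{K,J;>0}$ have tau functions $\tau_i$ and $\tilde\tau_i$. Then $p=\tilde p$ under either of the following assumptions:
\begin{itemize}
\item[(1)] $\tau_i(0)=\tilde\tau_i(0)$ for all $i\in\dyn$;
\item[(2)] $\tau_i(0)/\tau_i(1)=\tilde\tau_i(0)/\tilde\tau_i(1)$ for all $i\in\dyn$.
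\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nonneg}, we can define $v\colon(0,\infty)\to\R^{n-1}$ by $v_i=\log(\tau_i/\tilde\tau_i)$. By Lemma~\ref{lem:degree}, the monic polynomials $\tau_i$ and $\tilde\tau_i$ have the same degree $d_i$ and the same order $m_i$ at $0$. Hence $v(t)\to0$ as $t\to\infty$, and $v$ extends continuously to $t=0$.

Put $a_i=-(\log\tau_i)''$ and $\tilde a_i=-(\log\tilde\tau_i)''$. For $t>0$, the Toda equations \eqref{eq:toda} give
\begin{equation}\label{eq:ratio}
a_i\ge0,\qquad \tilde a_i=a_i\,e^{(Cv)_i}.
\end{equation}
Thus $v_i''=\tilde a_i-a_i=a_i(e^{(Cv)_i}-1)$, and the function $N(t)\coloneqq\|v(t)\|^2$ satisfies
\[
\tfrac12N''=\|v'\|^2+\sum_{i=1}^{n-1}a_i\big(e^{(Cv)_i}-1\big)(Cv)_i\ \ge\ 0.
\]
Therefore $N$ is convex on $[0,\infty)$.

We claim that $N(0)\le N(1)$. If $i\in K$, then both $t^2a_i$ and $t^2\tilde a_i$ tend to $m_i>0$ as $t\to0$. So \eqref{eq:ratio} shows that
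\begin{equation}\label{eq:boundary}
(Cv(0))_i=0\qquad(i\in K).
\end{equation}
If $i\notin K$, then $\tau_i(0)$ and $\tilde\tau_i(0)$ are positive, so that $v_i(0)=0$ in case (1) and $v_i(0)=v_i(1)$ in case (2). Together with \eqref{eq:boundary}, this gives $N(0)=\langle v(0),v(0)\rangle=0$ in case (1). In case (2), it gives $\langle v(1)-v(0),v(0)\rangle=0$, and hence $N(1)=N(0)+\|v(1)-v(0)\|^2$. The claim holds in both cases.

A convex function with $N(0)\le N(1)$ is nondecreasing on $[1,\infty)$. But $N\ge0$, and $N(t)\to0$ as $t\to\infty$. Hence $N=0$ on $[1,\infty)$. It follows that $\tau_i=\tilde\tau_i$ as polynomials for all $i$, and $p=\tilde p$ by Proposition~\ref{prop:toda}.
\end{proof}

\subsection{A criterion for a homeomorphism}
Write $Y_{>0}\coloneqq Y_{\emptyset,\dyn;>0}$.

\begin{lemma}\label{lem:manifold}
The space $Y_{>0}$ is homeomorphic to a nonempty open subset of $\R^{n-1}$.
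\end{lemma}

\begin{proof}
The cell $X^\circ_{w_0}$ is identified with $U^-$ by $x\mapsto x\dot w_0B^-$. Such a point lies in $Y$ if and only if $x^{-1}fx$ vanishes below the subdiagonal. All other entries of $x^{-1}fx$ agree with those of $f$, so this means that $x$ commutes with $f$, that is, $x=1+x_1f+\dots+x_{n-1}f^{n-1}$. Hence the real points of $Y\cap X^\circ_{w_0}$ form a copy of $\R^{n-1}$. By \eqref{eq:TP}, $Y_{>0}$ is the intersection of this copy with $U^+_{>0}B^-/B^-$, which is open in the real flag manifold.

To find a point of $Y_{>0}$, let $e$ be the matrix with entries $e_{i,i+1}=i(n-i)$ and $0$'s elsewhere. It acts on each exterior power of $\C^n$ by a matrix with nonnegative entries, so $g\coloneqq\exp(e)\in U^+_{\ge0}$. The matrix $h=[e,f]=\diag(n-1,n-3,\dots,1-n)$ satisfies $[h,e]=2e$, whence $g^{-1}fg=f-h-e$. Thus $gB^-\in Y_{\emptyset,J;>0}$ for some $J$, and $q_i(g)\ne0$ for all $i$. By \eqref{eq:equiv} and Proposition~\ref{prop:toda}, all $d_i$ are nonzero, which means that $J=\dyn$.
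\end{proof}

\begin{lemma}\label{lem:criterion}
Let $Z$ be a Hausdorff space with a dense subspace $Z^\circ$ homeomorphic to $\R^{n-1}$. Then every continuous injection $F\colon Y_{\ge0}\to Z$ with $F^{-1}(Z^\circ)=Y_{>0}$ is a homeomorphism.
\end{lemma}

\begin{proof}
Since $Y_{\ge0}$ is compact, $F$ is a homeomorphism onto a closed subset $A\subseteq Z$. The set $A\cap Z^\circ=F(Y_{>0})$ is closed in $Z^\circ$. It is also nonempty and open in $Z^\circ$, by Lemma~\ref{lem:manifold} and Brouwer's invariance of domain (a continuous injection from an open subset of $\R^{n-1}$ to $\R^{n-1}$ has open image). Thus $A\supseteq Z^\circ$ by connectedness, and $A=Z$ by density.
\end{proof}

\section{Comparison with the toric orbifold $X(\Sigma)$}

\subsection{The map $\Psi$}
We recall the objects in the main theorem of \cite{az}. Let
\[
X(\Sigma)=\{(x;y)\in\C^{n-1}\times\C^{n-1}\mid(x_i,y_i)\ne(0,0)\text{ for all }i\}/T,
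\]
where $s\in T$ multiplies $x_i$ by $\varpi_i(s)$ and $y_i$ by $\alpha_i(s)$. This is the quotient presentation of a toric variety (\cite{az-toric,bl}); in particular, it is Hausdorff. Its nonnegative part $X(\Sigma)_{\ge0}$ consists of the classes $[x;y]$ having a representative with nonnegative real coordinates. It is the disjoint union, over $K\subseteq J\subseteq\dyn$, of the sets
\[
X(\Sigma)_{K,J;>0}=\{[x;y]\in X(\Sigma)_{\ge0}\mid x_i=0\Leftrightarrow i\in K,\ \ y_i\ne0\Leftrightarrow i\in J\}.
\]
The morphism $\Psi\colon Y\to X(\Sigma)$ of Abe and Zeng (\cite{az-toric}) is
\[
\Psi(gB^-)=[\Delta_1(g),\dots,\Delta_{n-1}(g);q_1(g),\dots,q_{n-1}(g)].
\]
By \eqref{eq:equiv}, this does not depend on the representative $g$. Choosing a normalized one, we obtain from Proposition~\ref{prop:toda} that
\begin{equation}\label{eq:Psi}
\Psi(p)=[\tau_1(0),\dots,\tau_{n-1}(0);d_1,\dots,d_{n-1}].
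\end{equation}
This confirms that $\Psi$ takes values in $X(\Sigma)$, since $d_i=0$ forces $\tau_i=1$.

\subsection{Restriction of $\Psi$ to $Y_{\ge0}$}

\begin{theorem}[Abe--Zeng \cite{az}]\label{thm:toric}
The map $\Psi$ restricts to a homeomorphism $Y_{\ge0}\to X(\Sigma)_{\ge0}$ which carries $Y_{K,J;>0}$ onto $X(\Sigma)_{K,J;>0}$ for all $K\subseteq J\subseteq\dyn$.
\end{theorem}

\begin{proof}
By \eqref{eq:Psi} and Lemmas~\ref{lem:degree} and~\ref{lem:nonneg}, we have
\begin{equation}\label{eq:strata}
\Psi(Y_{K,J;>0})\subseteq X(\Sigma)_{K,J;>0}.
\end{equation}

Suppose that $p,\tilde p\in Y_{\ge0}$ have the same image. Then they lie in the same $Y_{K,J;>0}$, and there is $s\in T$ with $\tau_i(0)=\varpi_i(s)\tilde\tau_i(0)$ and $d_i=\alpha_i(s)d_i$ for all $i$. Put $\sigma_i=\log|\varpi_i(s)|$. For $i\in J$, we have $d_i\ne0$, so $(C\sigma)_i=\log|\alpha_i(s)|=0$. For $i\notin J$, we have $\tau_i=\tilde\tau_i=1$, so $\sigma_i=0$. Hence $\|\sigma\|^2=0$, and $|\varpi_i(s)|=1$ for all $i$. Taking absolute values gives $\tau_i(0)=\tilde\tau_i(0)$, and so $p=\tilde p$ by Proposition~\ref{prop:unique}\,(1).

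The set $Z^\circ=X(\Sigma)_{\emptyset,\dyn;>0}$ consists of the classes of vectors with positive coordinates, so it is dense in $X(\Sigma)_{\ge0}$. With $x_0=x_n=1$, the map $[x;y]\mapsto(y_ix_{i-1}x_{i+1}/x_i^2)_i$ is a homeomorphism $Z^\circ\to\R_{>0}^{n-1}$, whose inverse is $z\mapsto[1,\dots,1;z]$. By \eqref{eq:strata}, the preimage of $Z^\circ$ in $Y_{\ge0}$ is $Y_{>0}$. Lemma~\ref{lem:criterion} now shows that $Y_{\ge0}\to X(\Sigma)_{\ge0}$ is a homeomorphism. Since it is surjective, the inclusions \eqref{eq:strata} are equalities.
\end{proof}

\section{A direct proof of Rietsch's conjecture}

The faces $E_{K,J}$ of the cube are indexed by $K\subseteq J\subseteq\dyn$, and their relative interiors are
\[
\Int(E_{K,J})=\{z\in[0,1]^{n-1}\mid z_i=0\Leftrightarrow i\in K,\ \ z_i=1\Leftrightarrow i\notin J\}.
\]
In its precise form, Rietsch's conjecture asks for a homeomorphism under which $Y_{K,J;>0}$ corresponds to $\Int(E_{K,J})$.

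\begin{theorem}\label{thm:cube}
The formula \eqref{eq:Phi} defines a homeomorphism $\Phi\colon Y_{\ge0}\to[0,1]^{n-1}$ which carries $Y_{K,J;>0}$ onto $\Int(E_{K,J})$ for all $K\subseteq J\subseteq\dyn$.
\end{theorem}

\begin{proof}
By \eqref{eq:equiv}, the $i$-th ratio in \eqref{eq:Phi} is independent of the representative $g$, and so it equals $\tau_i(0)/\tau_i(1)$. By Lemma~\ref{lem:nonneg}, we have $\tau_i(1)>0$ and $0\le\tau_i(0)\le\tau_i(1)$. Hence $\Phi$ is a well-defined continuous map to the cube. The ratio is $0$ exactly when $m_i>0$, and it is $1$ exactly when $d_i=0$. Thus Lemma~\ref{lem:degree} gives
\begin{equation}\label{eq:faces}
\Phi(Y_{K,J;>0})\subseteq\Int(E_{K,J}).
\end{equation}
In particular, two points with the same image lie in the same $Y_{K,J;>0}$, and they coincide by Proposition~\ref{prop:unique}\,(2). Moreover, the preimage of $(0,1)^{n-1}$ is $Y_{>0}$. By Lemma~\ref{lem:criterion}, $\Phi$ is a homeomorphism. Since it is surjective, the inclusions \eqref{eq:faces} are equalities.
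\end{proof}

\begin{example}
Let $n=3$. If the point $p$ of Example~\ref{ex:n=3} lies in $Y_{\ge0}$, then $a\ge0$ and $0\le b\le a^2$ by Lemma~\ref{lem:nonneg}, and
\[
\Phi(p)=\left(\frac{a^2-b}{a^2-b+a+\frac12},\ \frac{b}{b+a+\frac12}\right).
\]
These images fill $[0,1)^2$. The two remaining sides of the square come from the cells with $J\ne\{1,2\}$.
\end{example}

\end{document}
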